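\documentclass[a4paper,11pt]{article}
\pdfoutput=1

\usepackage{jheppub}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\psph}{p_{\rm sph}}
\newcommand{\Ethr}{E_{\rm thr}}
\newcommand{\Wob}{\mathcal{W}}
\newcommand{\dM}{\delta\mathcal{M}}
\newcommand{\TeV}{\,{\rm TeV}}

\title{On the dispersive limits on sphaleron-induced processes at the LHC and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that existing precision data constrain the rate of
sphaleron-induced baryon- and lepton-number violation, including at energies
that the LHC cannot reach. The twelve-fermion vertex cannot absorb two members
of the same weak doublet. Using this selection rule, we construct a forward
dispersion relation in which the sphaleron cross section has weight eleven and
cannot be cancelled by any fermion-antifermion cross section. It bounds the
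logarithmic energy integral of the sphaleron cross section by a measured
combination of four-fermion couplings. The bound holds at leading order in the
perturbative couplings. It assumes a point-like process, no subtraction
constant, and no compensating process in collisions of two members of one
doublet. For the threshold model of Papaefstathiou, Pl\"atzer and Sakurai,
published data then give $\psph<4.4\times10^{-5}$ at 95\% confidence level for a
9~TeV threshold. This is about 75 times below the 2026 direct limit of CMS, and
below the projected direct reach of the high-luminosity LHC. For a 20~TeV
threshold we find $\psph<7.1\times10^{-5}$, an order of magnitude below the
projected direct reach of a 27~TeV collider.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) does not conserve baryon ($B$) and lepton ($L$) number, and many explanations of the cosmic matter excess rely on this fact. The transitions responsible connect electroweak vacua of different Chern-Simons number~\cite{tHooft}. The top of the barrier between them, the sphaleron, lies at about 9~TeV~\cite{KM}. Whether two colliding particles can cross it at an observable rate has been disputed ever since instanton cross sections were found to grow with energy~\cite{Ringwald89,Espinosa}. Semiclassical calculations indicate that the rate remains exponentially small~\cite{Bezrukov,KhozeMilne}. Other estimates allow it to become large near 9~TeV~\cite{TyeWong} or at a few tens of TeV~\cite{Ringwald02}.

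This has motivated searches for the process
\beq
q+q\;\to\;7\bar q+3\bar\ell+n_B\,W/Z/\gamma/H\;,
\label{eq:proc}
\eeq
with a partonic cross section modelled as $\psph/m_W^2$ above a threshold $\Ethr$~\cite{RSchW,EllisSakurai,RSW}. Papaefstathiou, Pl\"atzer and Sakurai~\cite{PPS} added a unitarity cap to this model and simulated it as a contact interaction. For 3~ab$^{-1}$ they projected a reach of $\psph\sim10^{-4}$ at $\Ethr=9$~TeV for the high-luminosity LHC (HL-LHC), $10^{-3}$ at 20~TeV for a 27~TeV collider, and $10^{-9}$ at 22~TeV for a 100~TeV collider. The strongest existing limit known to us is that of CMS with 138~fb$^{-1}$~\cite{CMSsph},
\beq
\psph<3.4\times10^{-3}\qquad(\Ethr=9\TeV)\;,
\label{eq:cms}
\eeq
at 95\% confidence level (CL). Direct searches are limited by the parton densities. With the cross sections of Ref.~\cite{PPS}, the HL-LHC would produce less than one event for $\Ethr=12$~TeV, even at $\psph=1$.

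A large cross section at high energy also affects amplitudes at low energy, through dispersion relations. Zakharov~\cite{Zakharov} used this as a theoretical argument for exponential suppression. In the form reviewed in Ref.~\cite{RubakovShap}, it connects the $W$ propagator to fermion-antifermion annihilation into many bosons. Goldberg and Weiler~\cite{GoldbergWeiler} applied a related idea to strong neutrino-nucleon scattering. These are the closest precedents of our approach. The process~\eqref{eq:proc}, however, starts from two fermions, and is therefore tied to four-fermion operators. Sum rules for such operators are well known~\cite{AJO,GuWang,RemmenRodd,Azatov}, as is the method for constructing sum rules under a general symmetry group~\cite{BMT}. The elastic ones contain the \textit{difference} of a fermion-fermion and a fermion-antifermion cross section, and so bound neither.

In this article we show that the flavour structure of the sphaleron vertex removes this obstacle. Under assumptions (i)--(iv) of section~\ref{sec:sumrule}, the cross section $\hat\sigma$ of the process~\eqref{eq:proc} obeys
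\beq
\frac{1}{2\pi}\int\frac{ds}{s}\,\hat\sigma(s)\;\le\;-\frac{C_1+23\,C_3}{11}\;,
\label{eq:main}
\eeq
where $s$ is the squared partonic energy, and $C_1$ and $C_3$ are the isosinglet and isotriplet contact couplings of left-handed fermions. Both have been measured. The resulting limits do not depend on the boson multiplicity and need no event simulation. Unlike a direct search, they do depend on the stated assumptions.

We derive Eq.~\eqref{eq:main} in section~\ref{sec:sumrule}, where we also examine how other processes could affect it. Section~\ref{sec:pheno} contains the present limits and the projections, and we conclude in section~\ref{sec:conclusions}.

\section{A sum rule for sphaleron-induced processes}
\label{sec:sumrule}

We first fix the flavour structure and the cross section model. We then match the forward amplitudes onto contact interactions and derive the dispersion relation.

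\subsection{Flavour structure and parametrisation of the cross section}
\label{sec:flavour}

Sphaleron transitions belong to the SU(2) gauge-Higgs sector. We treat them in the usual limit in which the strong, hypercharge and Yukawa couplings vanish. The fermions that take part are $N=12$ massless left-handed doublets,
\beq
\psi_i=(u_i,d_i)\;,\qquad i=1,\dots,N\;.
\eeq
The ``flavour'' $i$ runs over three lepton doublets and nine quark doublets, counting colours, and $u$ and $d$ denote the upper and lower components of any of them. The theory has a global SU($N$) flavour symmetry and an unbroken custodial isospin. Lepton-quark and quark-quark collisions thus have the same sphaleron cross section, as was also assumed in Ref.~\cite{ESS}. No massless boson is exchanged, so forward amplitudes have no Coulomb pole.

Let $n_i$ be the number of fermions minus antifermions of flavour $i$. The differences $n_i-n_j$ are SU($N$) charges and are conserved. The process~\eqref{eq:proc} lowers $\sum_i n_i$ by twelve, and hence lowers each $n_i$ by one. An initial state with $n_i=2$ would lead to a final state with $n_i=+1$, which cannot consist of antifermions and bosons alone. Therefore
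\beq
\sigma_{\rm sph}(u_i\,d_i)=0\;,\qquad
\sigma_{\rm sph}(u_i\,d_j)=\hat\sigma(s)\quad(i\ne j)\;,
\label{eq:selection}
\eeq
for any number of bosons and any momentum distribution. The same rule is built into the event generator of Ref.~\cite{PPS}.

The second relation defines $\hat\sigma$.\footnote{We take $\hat\sigma$ to refer to left-handed fermions of different flavour. If it were instead an average over helicities or colours, the cross section in Eq.~\eqref{eq:selection} would be larger and our limits stronger.} For numerical results we use
\beq
\hat\sigma(s)=\min\left(\frac{\psph}{m_W^2},\;\frac{\kappa\pi}{s}\right)\Theta(\sqrt s-\Ethr)\;.
\label{eq:model}
\eeq
The model of Ref.~\cite{PPS} has $\kappa=16$ and does not distinguish between the isospin states of the incoming pair. For any cross section we define the moment
\beq
\Sigma[\sigma]\equiv\frac{1}{2\pi}\int_0^\infty\frac{ds}{s}\,\sigma(s)\;.
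\eeq
The cap in Eq.~\eqref{eq:model} takes over at $s_*=\kappa\pi m_W^2/\psph$. If $s_*>\Ethr^2$, the regions below and above $s_*$ contribute $\ln(s_*/\Ethr^2)$ and $1$, respectively, in units of $\psph/(2\pi m_W^2)$. Otherwise the cap applies from threshold. Both cases are covered by
\beq
\Sigma[\hat\sigma]=\frac{\kappa}{2\Ethr^2}\,x\,(1-\ln x)\;,\qquad
x=\min\left(1,\;\frac{\psph\Ethr^2}{\kappa\pi m_W^2}\right)\;,
\label{eq:moment}
\eeq
which increases monotonically with $x$.

\subsection{Forward amplitudes and contact interactions}
\label{sec:forward}

We write each amplitude as $\mathcal{M}=\mathcal{M}_{\rm pert}+\dM$, where $\mathcal{M}_{\rm pert}$ is the low-order perturbative prediction with which data are compared. Consider forward scattering that may exchange flavour,
\beq
u_i(p_1)\,d_j(p_2)\to u_k(p_1)\,d_l(p_2)\;.
\eeq
SU($N$) invariance allows exactly two structures, one direct and one exchange:
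\beq
\dM=2s\left[D(s)\,\delta_{ik}\delta_{jl}+X(s)\,\delta_{il}\delta_{jk}\right]\;.
\label{eq:DX}
\eeq
We work within the SM and make the following assumptions. A fourth is added in section~\ref{sec:other}.
\begin{itemize}
\item[(i)] \textit{Leading order.} We neglect the breaking of SU($N$) in $\dM$, and the interference between $\dM$ and $\mathcal{M}_{\rm pert}$ in the unitarity sum. Both carry additional powers of perturbative couplings. For the final states of Eq.~\eqref{eq:proc} the interference vanishes identically.
\item[(ii)] \textit{Analyticity without subtraction.} The functions $D$ and $X$ are real analytic apart from cuts on the real axis, obey crossing, and vanish as $|s|\to\infty$. A non-zero limit would make $\dM$ grow like $s$. This is impossible if $\dM$ is confined to a fixed number of partial waves, which is the premise of the cap in Eq.~\eqref{eq:model}.
\item[(iii)] \textit{Point-like process.} In every channel, the singularities of $\dM$ are negligible below a scale of order $\Ethr$. This corresponds to the contact description of Ref.~\cite{PPS}. It need not hold for geometrical absorption over distances of order $1/m_W$~\cite{RSchW}.
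\end{itemize}

By (iii), $\dM$ is described at low energy by local operators. A Lorentz-scalar pair $\psi\psi$ is symmetric in its combined internal indices, so it is either a flavour-symmetric isotriplet or a flavour-antisymmetric isosinglet. There are thus two invariant four-fermion operators of dimension six, which we choose as
\beq
\delta\mathcal{L}=\frac{C_1}{2}\Big(\sum_i\bar\psi_i\gamma_\mu\psi_i\Big)^2
+\frac{C_3}{2}\Big(\sum_i\bar\psi_i\gamma_\mu\tau^a\psi_i\Big)^2\;,
\label{eq:L}
\eeq
with $\tau^a$ the Pauli matrices. The lepton-quark terms are the usual flavour-universal operators, with $C^{(1)}_{\ell q}=C_1$ and $C^{(3)}_{\ell q}=C_3$.

The terms of Eq.~\eqref{eq:L} that contain both $u$ and $d$ fields are
\begin{align}
&(C_1-C_3)(\bar u_i\gamma_\mu u_i)(\bar d_j\gamma^\mu d_j)
+2C_3(\bar u_j\gamma_\mu d_j)(\bar d_i\gamma^\mu u_i)\nonumber\\
&\qquad=\left[(C_1-C_3)\,\delta_{ik}\delta_{jl}+2C_3\,\delta_{il}\delta_{jk}\right]
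(\bar u_k\gamma_\mu u_i)(\bar d_l\gamma^\mu d_j)\;,
\end{align}
where repeated indices are summed and we have used the Fierz identity for left-handed fields. In the forward direction the two currents give $(2p_1)\cdot(2p_2)=2s$. Comparing with Eq.~\eqref{eq:DX},
\beq
D(0)=C_1-C_3\;,\qquad X(0)=2C_3\;.
\label{eq:match}
\eeq

\subsection{Unitarity, crossing and the sum rule}
\label{sec:derivation}

For two massless particles in any normalised flavour state, the optical theorem reads ${\rm Im}\,\mathcal{M}=s\,\sigma_{\rm tot}$. By (i), ${\rm Im}\,\dM/s$ is then the total cross section of the non-perturbative processes, and is non-negative. We denote it by $\sigma_{\ne}$ for the state $u_id_j$ with $i\ne j$, and by $\sigma_=$ for $u_id_i$. For $s>0$, Eq.~\eqref{eq:DX} gives
\beq
2\,{\rm Im}\,D(s+i0)=\sigma_{\ne}(s)\;,\qquad
2\,{\rm Im}\,(D+X)(s+i0)=\sigma_=(s)\;.
\label{eq:optical}
\eeq

Crossing the two $d$ legs at zero momentum transfer sends $s\to-s$. The amplitude for $u_i(p_1)\,\bar d_l(p_2)\to u_k(p_1)\,\bar d_j(p_2)$ is therefore
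\beq
\delta\overline{\mathcal{M}}=-2s\left[D(-s)\,\delta_{ik}\delta_{jl}+X(-s)\,\delta_{il}\delta_{jk}\right]\;.
\label{eq:crossed}
\eeq
We take its expectation value in the flavour-singlet state $N^{-1/2}\sum_i|u_i\bar d_i\rangle$. This means setting $l=i$ and $j=k$, summing over $i$ and $k$, and dividing by $N$. The result is $-2sF(-s)$, where
\beq
F(s)\equiv D(s)+N\,X(s)\;.
\eeq
Let $\sigma_{\bf 1}\ge0$ be the non-perturbative cross section of this state. The optical theorem gives $-2\,{\rm Im}\,F(-s-i0)=\sigma_{\bf 1}(s)$. Together with real analyticity and Eq.~\eqref{eq:optical}, this fixes the discontinuity of $F$ on both cuts:
\begin{align}
2\,{\rm Im}\,F(s+i0)&=N\sigma_=(s)-(N-1)\,\sigma_{\ne}(s)\;,\nonumber\\
2\,{\rm Im}\,F(-s+i0)&=\sigma_{\bf 1}(s)\;.
\label{eq:cuts}
\end{align}

We now apply Cauchy's theorem to $F(s)/s$. By (ii) the circle at infinity does not contribute, so
\beq
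F(0)=\frac1\pi\int_0^\infty\frac{ds}{s}\left[{\rm Im}\,F(s+i0)-{\rm Im}\,F(-s+i0)\right]\;.
\eeq
Inserting Eqs.~\eqref{eq:match} and~\eqref{eq:cuts}, we obtain
\beq
-\left[C_1+(2N-1)\,C_3\right]=\Sigma\big[(N-1)\,\sigma_{\ne}-N\sigma_=+\sigma_{\bf 1}\big]\;.
\label{eq:general}
\eeq
The only negative term on the right is $\sigma_=$, and by Eq.~\eqref{eq:selection} the process~\eqref{eq:proc} does not contribute to it. Setting $N=12$ and writing $\sigma_{\ne}=\hat\sigma+\sigma'_{\ne}$, we arrive at the sum rule
\beq
K\equiv-(C_1+23\,C_3)=11\,\Sigma[\hat\sigma]+R\;,\qquad
R\equiv\Sigma\big[\sigma_{\bf 1}+11\,\sigma'_{\ne}-12\,\sigma_=\big]\;.
\label{eq:sumrule}
\eeq
If Eq.~\eqref{eq:proc} is the only non-perturbative fermion-fermion process, as in the analysis of Ref.~\cite{PPS}, then $R=\Sigma[\sigma_{\bf 1}]\ge0$. Eq.~\eqref{eq:main} follows, whatever happens in fermion-antifermion collisions.

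As a check, replace the sphaleron final states by a narrow scalar of mass $M$ that is a flavour-antisymmetric isosinglet. It obeys the same selection rule and gives $D=-X=c/(M^2-s)$ with $c>0$. Then $\sigma_{\ne}=2\pi c\,\delta(s-M^2)$ and $\sigma_==\sigma_{\bf 1}=0$, so the right-hand side of Eq.~\eqref{eq:general} is $11c/M^2$. At low energy one has $C_1=-C_3=c/(2M^2)$, the familiar pattern of an isosinglet scalar leptoquark, and the left-hand side is also $11c/M^2$. This example saturates Eq.~\eqref{eq:main}, so the factor 11 cannot be increased.

The derivation can be repeated for $u_iu_j$ scattering. Only Eq.~\eqref{eq:match} changes, to $D(0)=X(0)=C_1+C_3$, and we find
\beq
-13\,(C_1+C_3)=11\,\Sigma[\hat\sigma_{uu}]+R_{uu}\;,
\label{eq:uu}
\eeq
with $R_{uu}$ defined like $R$. This relation shows why the singlet projection is needed. Had we used the elastic sum rule for $D$ and dropped its left-hand cut, we would have found $C_1+C_3=+\Sigma[\hat\sigma_{uu}]$, of the opposite sign. The cross sections of non-singlet fermion-antifermion states therefore cannot be neglected in general. They are absent from $F$.

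\subsection{Accompanying non-perturbative processes}
\label{sec:other}

If the process~\eqref{eq:proc} is unsuppressed, other non-perturbative processes are likely to occur as well. Eq.~\eqref{eq:sumrule} includes all of them, and Eq.~\eqref{eq:main} remains valid under our last assumption:
\begin{itemize}
\item[(iv)] \textit{No compensation.} The remainder satisfies $R\ge0$.
\end{itemize}
We have not derived (iv) from the gauge dynamics. The sum rule does, however, determine the effect of each kind of process.

\paragraph{Fermion-antifermion processes.} These enter only through $\sigma_{\bf 1}$, whether or not they violate $B+L$. They can only strengthen the bound.

\paragraph{Corrections to the $W$ propagator.} These are the subject of Zakharov's argument. By the K\"all\'en-Lehmann representation they are a positive superposition of heavy isotriplet vector exchanges, each with $C_1=0$ and $C_3=-w<0$. Such an exchange gives $X=-2wM^2/(M^2+s)$ and a constant $D=w$, in violation of (ii). Its cut adds $24w$ to $K$ and the circle at infinity adds $-w$. The net effect is positive, so the bound survives.

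\paragraph{Flavour-blind multi-boson processes.} Reactions $qq\to qq+n_B\,W/Z$ that conserve $B$ and $L$ may occur at a rate similar to that of the signal~\cite{Gibbs,PPS}. Suppose that their cross section is independent of flavour, and equals $\sigma_B$ for $ud$ and $\bar\sigma_B$ for $u\bar d$ collisions. They then add $\Sigma[\bar\sigma_B-\sigma_B]$ to $R$, which vanishes if the two rates are equal, however large they are. Even for $\bar\sigma_B=0$ and $\sigma_B=\hat\sigma$, the factor 11 in Eq.~\eqref{eq:main} is only reduced to 10.

\paragraph{Processes favouring equal flavours.} These lower $R$, and are the way to evade the bound. Transitions in which an incoming fermion survives as a spectator are not covered by Eq.~\eqref{eq:selection}. They belong to $R$, with a sign that we have not determined. Elastic scattering through $\dM$ raises $R$ in the flavour-antisymmetric state and lowers it in the symmetric one. It is of second order in $\dM$, and becomes important when the cross section approaches the unitarity limit.

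\medskip
More generally, if $R\ge-11\,r\,\Sigma[\hat\sigma]$ for some $r<1$, the limit on $\Sigma[\hat\sigma]$ is weakened by a factor $1/(1-r)$.

\section{Phenomenology at hadron colliders}
\label{sec:pheno}

We now determine $K$ from published measurements. The limits then follow from Eq.~\eqref{eq:moment}.

\subsection{Experimental input}
\label{sec:input}

Because of the factor 23, $K$ is mostly sensitive to $C_3$. Among fermions, the triplet operator is equivalent to the oblique parameter $\Wob$~\cite{BPRS,Farina}:
\beq
\Wob=-v^2C_3\;,\qquad v=246.2~{\rm GeV}\;.
\eeq
A sphaleron cross section thus tends to produce $\Wob>0$, which depletes the high-mass tail of $pp\to\ell\nu$. This process does not depend on $C_1$. From its transverse-mass spectrum CMS obtained~\cite{CMSW}
\beq
\Wob=\left(-1.2^{+0.5}_{-0.6}\right)\times10^{-4}\;.
\label{eq:Wexp}
\eeq
The sensitivity at 13~TeV comes mainly from masses below 2~TeV~\cite{Farina}. Under (iii), operators of higher dimension give corrections of order $(2\TeV/\Ethr)^2$, or 5\% for a 9~TeV threshold.

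For $C_1$ we use the weak charge of the proton, $Q_W^p$, which is linear in both couplings. We take $\alpha$, $m_Z$ and $G_F$ as inputs and keep only the operators of Eq.~\eqref{eq:L}. In muon decay, the term $2C_3$ adds to the $W$-exchange coefficient $-2\sqrt2\,G_0$, so that $G_F=G_0(1+\Wob)$. The sine and cosine of the weak mixing angle satisfy $s_w^2c_w^2=\pi\alpha/(\sqrt2\,G_0m_Z^2)$, and $m_W=c_wm_Z$. Hence
\beq
\delta s_w^2=\frac{s_w^2c_w^2}{c_w^2-s_w^2}\,\Wob\;,\qquad
\delta m_W=-\frac{m_W\,s_w^2}{2(c_w^2-s_w^2)}\,\Wob\simeq-17.1~{\rm GeV}\times\Wob\;,
\label{eq:mW}
\eeq
for $s_w^2=0.23$. The contact couplings of the electron to up and down quarks are $C_1-C_3$ and $C_1+C_3$, so at tree level
\beq
Q_W^p=\frac{G_0}{G_F}\,(1-4s_w^2)+v^2\left[2(C_1-C_3)+(C_1+C_3)\right]\;.
\eeq
To first order its shift is
\beq
\delta Q_W^p=3v^2C_1-\frac{4s_w^4}{c_w^2-s_w^2}\,\Wob\simeq3v^2C_1-0.39\,\Wob\;.
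\eeq
Eliminating $C_1$ gives
\beq
v^2K=22.9\,\Wob-\tfrac13\,\delta Q_W^p\;.
\label{eq:Kobs}
\eeq

The Qweak experiment measured $Q_W^p=0.0719\pm0.0045$, against a prediction of $0.0708\pm0.0003$~\cite{Qweak}. We treat this and Eq.~\eqref{eq:Wexp} as independent Gaussian measurements, using the larger of the two CMS errors, and find
\beq
v^2K=(-3.1\pm2.03)\times10^{-3}\;.
\eeq
The central value is negative by 1.5 standard deviations, which would tighten the limit. To avoid profiting from this, we move it to zero and allow 1.96 standard deviations. This gives $K<0.066\TeV^{-2}$ at a CL of at least 95\%. Eq.~\eqref{eq:main} then becomes
\beq
\Sigma[\hat\sigma]<\Sigma_{\max}=6.0\times10^{-3}\TeV^{-2}\;,
\qquad\text{i.e.}\qquad
\int\frac{ds}{s}\,\hat\sigma(s)<15~{\rm pb}\;.
\label{eq:limit}
\eeq
This form of the limit does not assume the energy dependence of Eq.~\eqref{eq:model}.

A second determination avoids the Drell-Yan tail altogether. CMS measured $m_W=80360.2\pm9.9$~MeV, against a prediction of $80353\pm6$~MeV~\cite{CMSmW}. If there is no offsetting shift from bosonic operators, Eq.~\eqref{eq:mW} gives $\Wob=(-4.2\pm6.8)\times10^{-4}$, and Eq.~\eqref{eq:Kobs} gives $v^2K=(-1.0\pm1.56)\times10^{-2}$. The same prescription yields $\Sigma_{\max}=4.6\times10^{-2}\TeV^{-2}$.

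\subsection{Present limits}
\label{sec:present}

The limit on $\psph$ is found by solving
\beq
x\,(1-\ln x)=\frac{\Ethr^2}{E_*^2}\;,\qquad
E_*\equiv\sqrt{\frac{\kappa}{2\Sigma_{\max}}}\;,\qquad
\psph^{\max}=\frac{\kappa\pi m_W^2}{\Ethr^2}\,x\;.
\label{eq:solve}
\eeq
There is a limit for every threshold below $E_*$. For example, for $\kappa=16$ and $\Ethr=9$~TeV, Eq.~\eqref{eq:limit} gives $x(1-\ln x)=0.0608$ and $x=0.0110$. Since $16\pi m_W^2/\Ethr^2=4.01\times10^{-3}$, we obtain
\beq
\psph<4.4\times10^{-5}\qquad(\Ethr=9\TeV)\;.
\label{eq:result}
\eeq
Other cases are collected in Table~\ref{tab:limits}.

\begin{table}[t]
\centering
\begin{tabular}{lcc|cccc|c}
\hline
 & & $\Sigma_{\max}$ & \multicolumn{4}{c|}{$10^5\,\psph^{\max}$ at $\Ethr$ [TeV]} & $E_*$\\
Input & $\kappa$ & [TeV$^{-2}$] & 9 & 12 & 20 & 30 & [TeV]\\
\hline
$\ell\nu$ and $Q_W^p$ & 16 & $6.0\times10^{-3}$ & 4.4 & 5.1 & 7.1 & 11 & 36.5\\
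$\ell\nu$ and $Q_W^p$ & 2 & $6.0\times10^{-3}$ & 8.9 & 15 & -- & -- & 12.9\\
$m_W$ and $Q_W^p$ & 16 & $4.6\times10^{-2}$ & 67 & 107 & -- & -- & 13.2\\
\hline
HL-LHC (projected) & 16 & $1.9\times10^{-3}$ & 1.1 & 1.2 & 1.6 & 2.0 & 65\\
\hline
\end{tabular}
\caption{\label{tab:limits} Upper limits on $\psph$ at 95\% CL under assumptions (i)--(iv). The first row is our main result, for the model of Ref.~\cite{PPS}. A dash means that no limit follows. In the same units, the direct CMS limit at 9~TeV is 340~\cite{CMSsph}.}
\end{table}

Eq.~\eqref{eq:result} is about 75 times stronger than the direct limit~\eqref{eq:cms}, and about twice as strong as the HL-LHC projection of Ref.~\cite{PPS}. The limit weakens only slowly with the threshold, since no parton has to carry the energy $\Ethr$. At 20~TeV, which is above the total LHC energy, it lies an order of magnitude below the projection for a 27~TeV collider.

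The improvement at 9~TeV survives each of the following changes.

\paragraph{A lower cap.} The value $16\pi/s$ bounds the total $s$-wave cross section. The inelastic part is bounded by $4\pi/s$. Moreover, Eq.~\eqref{eq:selection} and SU($N$) imply that only the flavour-antisymmetric half of the state $u_id_j$ can be absorbed. A strictly $s$-wave process therefore has $\kappa=2$. The limit then becomes $8.9\times10^{-5}$. The range of thresholds covered is much more sensitive to the cap, and shrinks to 13~TeV. For this reason, and because of the elastic scattering discussed in section~\ref{sec:other}, the values of $E_*$ should be read as properties of the model.

\paragraph{No extrapolation in energy.} Suppose that $\hat\sigma=\psph/m_W^2$ between 9 and 13~TeV, the only range that the direct search tests, and that it vanishes above. Then $\psph\ln(169/81)<2\pi m_W^2\Sigma_{\max}$, or $\psph<3.3\times10^{-4}$. This is still ten times below Eq.~\eqref{eq:cms}.

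\paragraph{Different data.} Using the $W$ mass in place of Eq.~\eqref{eq:Wexp} gives $\psph<6.7\times10^{-4}$, five times below Eq.~\eqref{eq:cms}.

\paragraph{Isospin dependence.} The direct search mostly tests $uu$ collisions. If their cross section is unrelated to that of $ud$, we can use Eq.~\eqref{eq:uu}, assuming $R_{uu}\ge0$. The same inputs give $v^2(C_1+C_3)=(0.5\pm1.5)\times10^{-3}$. Hence $\Sigma[\hat\sigma_{uu}]<0.057\TeV^{-2}$ and $\psph<1.0\times10^{-3}$. For $C_3=0$, the ATLAS dilepton limit $C_1>-4\pi/(35.8\TeV)^2$~\cite{ATLASCI} improves this to $1.0\times10^{-4}$.

\paragraph{Higher orders and cancellations.} We have not computed the corrections neglected in (i). They are of order $\alpha_s$ and $\alpha_w$, and may be enhanced by logarithms of $\Ethr/m_W$. If they doubled $\Sigma_{\max}$, Eq.~\eqref{eq:result} would become $1.05\times10^{-4}$. By comparison, a cross section at the CMS limit has $11\,\Sigma[\hat\sigma]=1.07\TeV^{-2}$, sixteen times the allowed value of $K$. A negative remainder $R$ would have to cancel 94\% of it.

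\subsection{Projected sensitivities}
\label{sec:projection}

Ref.~\cite{Farina} projects a 95\% CL reach in $pp\to\ell\nu$ of $\Wob_{\max}=0.45\times10^{-4}$ at 13~TeV with 3~ab$^{-1}$, and of $0.02\times10^{-4}$ at 100~TeV with 10~ab$^{-1}$. At this precision $C_1$ must be taken from dilepton data. We assume that these will give $v^2|C_1|<5\,\Wob_{\max}$. For the HL-LHC this is about twice the single-operator projection of Ref.~\cite{GreljoMarzocca}, while at 100~TeV it is an extrapolation. Adding the two contributions linearly, we have $\Sigma_{\max}=28\,\Wob_{\max}/(11v^2)$.

The HL-LHC result is the last row of Table~\ref{tab:limits}. At 9~TeV it is an order of magnitude below the direct reach of the same machine. Profiling over the parton densities may widen HL-LHC intervals by about a factor of two~\cite{MarzoccaMorales}. A joint fit of $C_1$ and $C_3$ with this profiling, which we have not performed, is possible for present data with the likelihood of Ref.~\cite{DYSMEFT}.

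At 100~TeV we find $\Sigma_{\max}=8.4\times10^{-5}\TeV^{-2}$. This uses masses up to about 10~TeV, and so applies to thresholds well above that value. It does not compete with the direct reach of $10^{-9}$ at 22~TeV~\cite{PPS}, but it extends beyond the collider energy. For $\kappa=16$ it gives $\psph<7\times10^{-7}$ at $\Ethr=100$~TeV, and $E_*\simeq310$~TeV.

\section{Conclusions}
\label{sec:conclusions}

We have derived a sum rule, Eq.~\eqref{eq:sumrule}, that connects the cross section of sphaleron-induced processes to two measured four-fermion couplings. Since the sphaleron vertex contains each doublet once, fermion-antifermion processes cannot cancel its contribution. For the model of Ref.~\cite{PPS}, existing data give $\psph<4.4\times10^{-5}$ at $\Ethr=9$~TeV and $\psph<7.1\times10^{-5}$ at 20~TeV. The first limit improves on the latest direct search by a factor of about 75. Both are stronger than the direct reach projected at these thresholds for the HL-LHC and a 27~TeV collider, respectively.

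These limits are conditional on assumptions (i)--(iv), and direct searches remain the way to test scenarios that violate them. Direct searches at future colliders also remain more sensitive for thresholds well below the collision energy. If such a search finds a signal, the sum rule will provide an independent test of its origin, since the observed rate would imply a minimum value of $-(C_1+23\,C_3)$.

\end{document}
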